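\documentclass[preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Uniform and accelerating fronts in dispersive media with gain and two-photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three laws of front motion are proved for the nonlinear Schr\"odinger equation with linear gain and cubic losses. For wide beams, the constant velocity found by Allayarov and Tsoy is established on a long but finite distance, together with the front shape and an error bound. This velocity is shown not to be a general asymptotic law. For weak or narrow beams the front is controlled by the tail of the spectrum, and the front of a sech beam moves as $z^2$. This holds at all large distances for a defocusing or zero Kerr term, and on an explicit long interval for a focusing one. A beam of any size with one jump, however small, expands exponentially in any Kerr medium and acquires a Lorentzian intensity profile.
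\end{abstract}

\maketitle

\section{Introduction}

In an amplifying medium the dark state is unstable. A beam grows until nonlinear losses stop it, and the saturated region then invades the dark one. The boundary of this region is a front, and its motion determines the width and the power of the beam.

Fronts are best understood in diffusive media. There, steep initial conditions typically lead to a universal velocity, while slower exponential tails lead to velocities set by their decay rate~\cite{Saa03,AHS}. Acceleration is known for the Fisher--Kolmogorov equation with tails heavier than any exponential~\cite{HR}, and for kinetic models with unbounded velocities~\cite{BCN}. In optical amplifiers without saturation, pulses broaden exponentially in a self-similar way~\cite{Fer}.

A purely dispersive medium with saturation is described by
\begin{equation}
 i\psi_z+\frac{\beta}{2}\psi_{xx}+(\gamma+i\gamma_a)|\psi|^2\psi+i\alpha\psi=0,
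 \qquad \beta,\gamma_a>0,\quad \alpha<0 .
\label{nls}
\end{equation}
Allayarov and Tsoy~\cite{AT} considered beams whose amplitude decays as $e^{-|x|/w_0}$ and whose phase gradient tends to $q_0$. From an analysis of stationary waves and from simulations, they concluded that the fronts move uniformly with velocities
\begin{equation}
 v=\beta q_0\pm|\alpha|w_0 .
\label{law}
\end{equation}
We know of no proof of Eq.~(\ref{law}), or of any other front law for localized beams in Eq.~(\ref{nls}).

In this paper we prove Eq.~(\ref{law}) for wide beams on a finite distance, and we find the laws that replace it in two other situations. The reason for its failure is that all wavenumbers are amplified equally, while the group velocity is unbounded. Remote parts of the spectrum can therefore overtake the spatial tail. The results are as follows.
\begin{enumerate}
\item For wide beams, Eq.~(\ref{law}) holds up to $z\sim w_0/\sqrt{\beta|\alpha|}$ if $\gamma>0$, and up to $z\sim w_0^2/\beta$ if $\gamma\le0$.
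\item For weak or narrow beams $\psi\propto\sech(x/w_0)$ with $\gamma\le0$, the fronts are at $|x|\simeq2\beta|\alpha|z^2/(\pi w_0)$ as $z\to\infty$. For $\gamma>0$ the same front formula holds on a long finite interval.
\item For any $\gamma$, amplitude and width, a jump in the initial field makes the beam width grow as $\sqrt z\,e^{|\alpha|z}$.
\end{enumerate}

We set $\psi=\sqrt{|\alpha|/\gamma_a}\,u$, $t=|\alpha|z$, $b=-\gamma/\gamma_a$, and measure $x$ in units of $\sqrt{\beta/|\alpha|}$. Then
\begin{equation}
 u_t=\frac i2u_{xx}+u-(1+ib)|u|^2u ,\qquad u(0)=u_0 .
\label{u}
\end{equation}
The medium is focusing for $b<0$. The scaled width is denoted by $w$, and Eq.~(\ref{law}) becomes $v=q_0\pm w$. We write $\|\cdot\|$ for the $L^2$ norm and $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f\,dx$. The notation $A\asymp B$ means $cB\le A\le CB$.

We use the standard $L^2$ theory of the cubic equation~\cite{Tsu}, with the bound $\|u(t)\|\le e^t\|u_0\|$ in place of mass conservation. For $u_0\in L^2$ there is a unique global solution in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$. If $xu_0\in L^2$, then also $(x+it\partial_x)u\in C_tL^2$.

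Several of our tools have earlier sources. The reduction to an ordinary differential equation along rays $x/t={\rm const}$ is familiar for decaying solutions~\cite{HN,Shi}. Non-vanishing data were combined with the pseudo-conformal transformation in Refs.~\cite{CN,CHN}. We also use analytic norms with a shrinking radius~\cite{LO}, analyticity in the Galilean parameter~\cite{HS}, space-time Fourier norms~\cite{Bou}, and energy identities for nonlinear damping~\cite{AS}. An energy with a mixed amplitude--phase term, similar to ours, appears in Ref.~\cite{Sha} for a periodic problem without gain.

Section~\ref{sec:wide} gives a stability estimate for weak dispersion and applies it to wide beams. Weak and narrow beams are treated in Sec.~\ref{sec:weak}, and beams with a jump in Sec.~\ref{sec:jump}. Section~\ref{sec:c} concludes.

\section{Wide beams: Uniform fronts}
\label{sec:wide}

All three problems reduce to the equation
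\begin{equation}
 U_\tau=i\,d(\tau)U_{yy}+U-(1+ib)|U|^2U,\qquad U(0)=U_0,
\label{U}
\end{equation}
where $d$ is smooth and non-increasing, and $0<d\le1$. Without the dispersive term, its solution is
\begin{equation}
 Z=e^\tau U_0\left[1+(e^{2\tau}-1)|U_0|^2\right]^{-(1+ib)/2}.
\label{Z}
\end{equation}
We call a function in $L^2$ \emph{regular}, with constant $K\ge1$, if its modulus is at most $K$ on the real line and it equals $e^\Phi$, where $\Phi$ is holomorphic and $|\Phi'|\le K$ for $|\im y|<1/K$. Examples are $\sech y$ and $(1+y^2)^{-1}$.

A front is formed from an exponentially small tail, so we need to control the \emph{relative} error of Eq.~(\ref{Z}), uniformly in $y$.

\begin{proposition}\label{prop}
Let $U_0$ be regular with constant $K$. Put $\bar p(\tau)=\min\{1,e^{2\tau}\sup|U_0|^2\}$ and
\[
 \mu=d\quad(b\ge0),\qquad \mu=d+\bar p\sqrt d\quad(b<0).
\]
There are $c_0,C_0>0$, depending only on $b$ and $K$, such that $\int_0^T\mu\,d\tau\le c_0$ implies
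\[
 U=Ze^\varphi,\qquad \sup_y|\varphi(\tau,y)|\le C_0\int_0^\tau d(s)\,ds\qquad(0\le\tau\le T).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: coefficients.} Let
\[
 R=|U_0|^2,\quad S=e^{2\tau}R,\quad D=1+S-R,\quad p=\frac S{1+S},\quad h=p(1-p),
\]
and let $\rho=|Z|^2=S/D$ and $A=Z_y/Z$. Since $D\ge1$ and $R\le K^2$, we have $D\asymp1+S$. Hence
\[
 \rho\asymp p\le\bar p,\qquad \rho\le K^2,\qquad |\rho_\tau|=2|\rho(1-\rho)|\le Ch .
\]
Also $p_\tau=2h$ and $|p_y|\le2Kh$.

On the complex disc of radius $\sigma_1=1/(8K)$ about a real $y$, the continuation of $\log R$ varies by at most $1/4$. Thus $|D|\ge D(y)/2$ there. We apply Cauchy's estimates to $\rho_y=SR_y/(RD^2)$ and $A=\Phi'-(1+ib)D_y/(2D)$, and obtain
\begin{equation}
 |\partial_y^k\rho|\le Ck!\,\sigma_1^{-k}h\quad(k\ge1),\qquad
 |\partial_y^kA|\le Ck!\,\sigma_1^{-k}\quad(k\ge0).
\label{cauchy}
\end{equation}
With $r=\re\varphi$ and $G=e^{2r}-1-2r$, Eq.~(\ref{U}) is the case $\nu=0$ of
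\begin{equation}
 \varphi_\tau=(\nu+id)\varphi_{yy}-2(1+ib)\rho r
 +id\left[A_y+(A+\varphi_y)^2\right]-(1+ib)\rho G,\qquad\varphi(0)=0 .
\label{phi}
\end{equation}
The viscosity $\nu\in[0,\mu]$ is introduced to construct the solution and is removed at the end.

\emph{Step 2: a linear estimate.} Let $F=F_1+iF_2$ solve
\[
 F_\tau=(\nu+id)F_{yy}-2(1+ib)\rho F_1+\Gamma .
\]
Put $|F|_d^2=|F|^2+d|F_y|^2$, $\Lambda=1+|b|K^2$, and
\[
 \mathcal H(F)=\Lambda d|F_y|^2+|F|^2+2\Lambda|b|\rho F_1^2-2b\rho F_1F_2 .
\]
Then $\frac12|F|_d^2\le\mathcal H(F)\le C|F|_d^2$. We integrate $\mathcal H$ with the weight
\[
 \omega=\sech(y-y_0)\,e^{-\Lambda_1p},\qquad \omega_\tau=-2\Lambda_1h\omega,\qquad|\omega_y|\le C\omega .
\]
Here $\Lambda_1$ is chosen below. The constants $c$ and $C_1$ do not depend on it.

First omit $\nu$ and $\Gamma$. After integration by parts, the time derivatives of the four terms of $\mathcal H$ give, respectively,
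\begin{align*}
 &-4\Lambda\rho d\,(F_{1y}^2+bF_{1y}F_{2y}),\\
 &-4\rho F_1^2-4b\rho F_1F_2,\\
 &4\Lambda|b|\rho d\,F_{1y}F_{2y}-8\Lambda|b|\rho^2F_1^2,\\
 &2b\rho d\,(F_{1y}^2-F_{2y}^2)+4b\rho^2F_1F_2+4b^2\rho^2F_1^2 .
\end{align*}
Three kinds of terms are not displayed. One is $\Lambda d'|F_y|^2\le0$. Those containing $\rho_\tau$ are bounded by $C_1h|F|^2$. Those containing $\rho_y$ or $\omega_y$ are bounded by $Cd|F|_d|F_y|_d$.

The displayed terms add up to at most
\[
 -4\rho F_1^2-2\rho dF_{1y}^2-4b\rho(1-\rho)F_1F_2
 +\rho d\left[4\Lambda(|b|-b)F_{1y}F_{2y}-2bF_{2y}^2\right].
\]
The last term is non-positive for $b\ge0$. For $b<0$ it is at most $C\bar p\sqrt d\,|F|_d|F_y|_d$. The viscosity contributes $-2\nu\mathcal H(F_y)+O(\nu|F|_d|F_y|_d)$. Therefore
\begin{align}
 \partial_\tau\!\int\omega\mathcal H(F)\le\int\omega\Big\{&-cp|F_1|_d^2-\nu|F_y|_d^2+(C_1-\Lambda_1)h|F|_d^2\nonumber\\
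 &+C\mu|F|_d|F_y|_d+C_1|F|_d|\Gamma|_d\Big\}.
\label{lin}
\end{align}

\emph{Step 3: analytic norms.} Fix an integer $J\ge4$ with $J\ge\Lambda_2$, where $\Lambda_2$ is chosen below. Set
\[
 \sigma(\tau)=\frac{\sigma_1}2-\Lambda_2\int_0^\tau\mu,\qquad
 \nu=\frac{\Lambda_2\mu}{J+1},\qquad W_{j,s}=\frac{\sigma^{j+1}(j+1)^s}{j!}.
\]
We will take $c_0\le\sigma_1/(4\Lambda_2)$, so that $\sigma\ge\sigma_1/4$. Define, at each point $y$,
\[
 [F]_s^2=\sum_{j\le J}W_{j,s}^2|\partial_y^jF|_d^2 .
\]
Let $[F]_*$ be the same expression with $s=1$ and $j\le J/2$. Let $[F]_+$ be the one with $s=7/2$ and $j\le J+1$.

In the Leibniz formula one of the two factors has order at most $J/2$. Young's inequality $\ell^1*\ell^2\subset\ell^2$ then gives, for $1\le s\le7/2$ and uniformly in $J$,
\begin{equation}
 [F\tilde F]_s\le C\big([F]_s[\tilde F]_*+[F]_*[\tilde F]_s\big),\qquad
 [F\tilde F]_*\le C[F]_*[\tilde F]_* .
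\label{tame}
\end{equation}
The form of the weights gives $[F_y]_{5/2}\le C[F]_+$. Together with Sobolev's inequality it also gives, on each unit interval $\Delta$,
\begin{equation}
 \sup_\Delta\big([F]_*+[F_y]_*\big)^2\le C\int_\Delta[F]_3^2 .
\label{sob}
\end{equation}
By Eq.~(\ref{cauchy}), $[A]_3+[A_y]_3\le C$ and $[\rho]_3\le Cp$.

\emph{Step 4: the nonlinear estimate.} For $\nu>0$, Eq.~(\ref{phi}) is a semilinear parabolic system. It has a local solution with all $y$-derivatives bounded, which continues as long as $\varphi$ and $\varphi_y$ remain bounded. Put
\[
 \mathcal E=\sum_{j\le J}W_{j,3}^2\int\omega\,\mathcal H(\partial_y^j\varphi),\qquad N^2=\sup_{y_0}\mathcal E .
\]
Assume $N\le1$, apply Eq.~(\ref{lin}) to $F=\partial_y^j\varphi$, and sum. The contributions are estimated as follows.

(a) The commutators of $\partial_y^j$ with $\rho$ give at most $C_1\int\omega h[\varphi]_3^2$. This follows from Eq.~(\ref{cauchy}) and Young's inequality, applied at each $y$.

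(b) The source $d(A_y+A^2)$ gives at most $Cd\,\mathcal E^{1/2}$.

(c) The term $d(2A\varphi_y+\varphi_y^2)$ and the $\mu$ term of Eq.~(\ref{lin}) give at most
\[
 C\mu\int\omega[\varphi]_{7/2}[\varphi_y]_{5/2}\le C\mu\int\omega[\varphi]_+^2,
\]
by Eqs.~(\ref{tame}) and (\ref{sob}).

(d) Expanding $G$ in powers of $r$, we get $[\rho G]_3\le Cp[r]_3[r]_*$. The function $\omega p$ varies by a bounded factor on a unit interval. By Eq.~(\ref{sob}) for $r$ and the Cauchy--Schwarz inequality on each such interval, this term gives at most $CN\int\omega p[r]_3^2$.

(e) We have $\partial_\tau W_{j,3}^2=-2\Lambda_2\mu\,W_{j,7/2}^2/\sigma$ and $\nu W_{J,3}^2\ge c\Lambda_2\mu W_{J+1,7/2}^2$. The decrease of $\sigma$ and the viscosity thus give at most $-c\Lambda_2\mu\int\omega[\varphi]_+^2$.

Altogether,
\begin{align*}
 \mathcal E_\tau\le Cd\,\mathcal E^{1/2}+\int\omega\big\{&(C_1-\Lambda_1)h[\varphi]_3^2+(C-c\Lambda_2)\mu[\varphi]_+^2\\
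 &+(CN-c)p[r]_3^2\big\}.
\end{align*}
We choose $\Lambda_1$, and then $\Lambda_2$, so that the first two terms in the braces are non-positive. As long as $N$ is small, it follows that $N\le C\int_0^\tau d$. For small $c_0$, continuity extends this bound to $[0,T]$.

The bound does not depend on $J$, so every fixed derivative of $\varphi$ is bounded as $J\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution of Eq.~(\ref{phi}) with $\nu=0$. Every $y$-derivative of $Ze^\varphi$ is $O(e^\tau|U_0|)$. Hence $Ze^\varphi$ is an $H^2$ solution of Eq.~(\ref{U}), and it equals $U$ by uniqueness.
\end{proof}

The law for wide beams follows at once.

\begin{theorem}\label{th1}
Let $f$ be regular, $w\ge1$, and $u_0=f(x/w)e^{iq_0x}$. There is $c=c(f,b)>0$ such that
\begin{equation}
 |u(t,x)|^2=\frac{e^{2t}|f(y)|^2}{1+(e^{2t}-1)|f(y)|^2}\left[1+O\!\left(\frac t{w^2}\right)\right],
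 \qquad y=\frac{x-q_0t}w,
\label{wide}
\end{equation}
uniformly in $x$. This holds for $t\le cw^2$ if $b\ge0$, and for $t\le cw$ if $b<0$.
\end{theorem}

\begin{proof}
The substitution $u=e^{iq_0x-iq_0^2t/2}U(t,y)$ gives Eq.~(\ref{U}) with $d=1/(2w^2)$. Now apply Proposition~\ref{prop}.
\end{proof}

For $f=\sech y$, the profile in Eq.~(\ref{wide}) is $(1+e^{-2t}\sinh^2y)^{-1}$. The points where $|u|^2=1/2$ are
\[
 x=q_0t\pm w\left[t+\log2+O\!\left(e^{-2t}+t/w^2\right)\right].
\]
This proves Eq.~(\ref{law}) in the stated range, during which the front travels a distance of order $w$ or $w^2$ times its own width.

\section{Weak and narrow beams: Accelerating fronts}
\label{sec:weak}

Let now $u_0=af(x/w)$ with $a>0$. We assume that $\hat f$ is regular and that on the real line
\begin{equation}
 |\hat f(k)|\asymp e^{-\lambda|k|}\ \ (\lambda>0)\qquad\text{or}\qquad
 |\hat f(k)|\asymp(1+|k|)^{-\lambda}\ \ (\lambda>1).
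\label{tails}
\end{equation}
The first case includes $f=\sech x$, with $\hat f=\sqrt{\pi/2}\,\sech(\pi k/2)$. The second includes $f=e^{-|x|}$, with $\hat f=\sqrt{2/\pi}/(1+k^2)$.

\begin{theorem}\label{th2}
There is $c_1=c_1(f,b)>0$ with the following property. For all $\eta,w_*>0$ there are $\varepsilon,t_*>0$ such that, if $w\le w_*$ and $a^2w^2\log(2+1/w)\le\varepsilon$, then
\begin{equation}
 |u(t,x)|^2=(1+\vartheta)\frac Q{1+Q},\qquad Q=\frac{e^{2t}}t\left|\hat u_0\!\left(\frac xt\right)\right|^2,\qquad|\vartheta(t,x)|\le\eta,
\label{weak}
\end{equation}
for all $x$ and $t_*\le t<T$. Here $T=\infty$ if $b\ge0$, and $T=e^{c_1/w}\log[1/(aw)]$ if $b<0$.
\end{theorem}

The hypothesis covers weak beams of any width, and narrow beams of any fixed amplitude. For small $\eta$, the level $|u|^2=1/2$ lies where $Q=1+O(\eta)$. Once $Q(t,0)$ is large, the fronts are therefore at
\begin{align}
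 |x|&=\frac{2t}{\pi w}\left[t-\frac12\log t+\log\big(\sqrt{2\pi}\,aw\big)+O(\eta)\right],&&f=\sech x,\label{sq}\\
 |x|&=\left(\frac2\pi\right)^{1/4}\sqrt{\frac aw}\;t^{3/4}e^{t/2}\,[1+O(\eta)],&&f=e^{-|x|}.\label{ex}
\end{align}
The two beams have the same spatial decay rate, yet their fronts obey different laws, and neither moves uniformly. For $b<0$, fixed $w$ and $a\to0$, the ratio $|x|/t$ in Eq.~(\ref{sq}) becomes arbitrarily large before $t=T$.

The proof has two stages. The beam first diffracts almost linearly. Later, dispersion is weak in the expanding frame, and Proposition~\ref{prop} applies.

For the first stage, put $u=ae^tY(s,X)$ with $s=t/w^2$ and $X=x/w$. Then
\[
 Y_s=\frac i2Y_{XX}-\kappa(s)|Y|^2Y,\qquad\kappa=(1+ib)a^2w^2e^{2w^2s}.
\]
Let $g(s,k)=e^{isk^2/2}\hat Y(s,k)$. We must show that the nonlinearity does not spoil the spectral tail.

\begin{lemma}\label{lem}
There is $\delta=\delta(f)>0$ with the following property. Fix $M$ and $w_*$. If $w\le w_*$ and $aw$ is small enough, then for $s\le M$ the function $g$ extends holomorphically to $|\im k|\le2\delta$, and there
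\[
 |g(s,k)-\hat f(k)|\le C_{M,w_*}\,a^2w^2|\hat f(k)| .
\]
\end{lemma}

\begin{proof}
With $g^*(k)=\overline{g(\bar k)}$, Duhamel's formula reads
\[
 g(s,k)=\hat f(k)-\frac1{2\pi}\int_0^s\!\kappa\iint e^{is'\xi_1\xi_2}\,g(k-\xi_1)\,g^*(k-\xi_1-\xi_2)\,g(k-\xi_2)\,d\xi_1d\xi_2\,ds' .
\]
This makes sense for complex $k$ and preserves holomorphy. We take $2\delta<1/K$, so that $|\hat f(k)|\asymp|\hat f(\re k)|$ in the strip. For power tails, the weight $(1+|k|)^{-\lambda}$ is stable under convolution. The iteration is then a contraction in the norm $\sup|g/\hat f|$.

For exponential tails we need the oscillation of the integrand. For real $k$ and $|\zeta|\le2\delta$, set $\hat Y_\zeta=e^{-isk^2/2}g(s,k+i\zeta)$. These functions obey the equation for $Y$, with the cubic term $Y_\zeta^2\overline{Y_{-\zeta}}$. We represent each iterate on $[0,M]$ as $\int e^{-i\Omega s}\,\mathfrak m_k(d\Omega)$, with complex measures $\mathfrak m_k$, and use the norm
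\[
 \sup_k\int e^{\lambda\mathcal N(k,\Omega)}|\mathfrak m_k|(d\Omega),\qquad
 \mathcal N(k,\Omega)=\max\big\{|k|,\sqrt{2|\Omega|}\big\}.
\]
The function $\mathcal N$ is even and subadditive. The free solution has $\Omega=k^2/2$, so its norm is bounded uniformly in $\zeta$.

Let $\chi$ be a compactly supported cutoff of Gevrey order $3/2$, equal to $1$ on $[0,M]$. The Fourier transforms of $\chi\kappa$ and $s\chi$ decay as $\exp(-c|\Omega|^{2/3})$. Their integrals with the weight $e^{\lambda\sqrt{2|\Omega|}}$ are $O(a^2w^2)$ and $O(1)$, respectively.

The Duhamel integral of a single wave $(k,\Omega)$ equals
\[
 \frac{e^{-i\Omega s}-e^{-ik^2s/2}}{i(k^2/2-\Omega)}
 =s\chi(s)\int_0^1e^{-is[k^2/2+\theta(\Omega-k^2/2)]}\,d\theta,\qquad 0\le s\le M .
\]
We use the left form for $|\Omega-k^2/2|\ge1$ and the right form otherwise. In both cases the weighted mass of the resulting measure is at most $Ce^{\lambda\mathcal N(k,\Omega)}/(1+|\Omega-k^2/2|)$.

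The nonlinearity is a product of four waves $(k_j,\Omega_j)$, $0\le j\le3$, where the wave with $k_0=0$ comes from $\chi\kappa$. Let $(k,\Omega)$ be their sum, $\mathcal N_j=\mathcal N(k_j,\Omega_j)$, and $\Sigma=\sum\mathcal N_j$. Let $\ell$ be the second largest of $|k_1|,|k_2|,|k_3|$. We claim that
\begin{equation}
 \frac{e^{\lambda[\mathcal N(k,\Omega)-\Sigma]}}{1+|\Omega-k^2/2|}\le e^{-\lambda\ell/4}+\frac{8\cdot\mathbf 1_{\ell\le|k|}}{|k|\,\ell}.
\label{kernel}
\end{equation}
Indeed, $\max\mathcal N_j\le\Sigma-\ell$, so
\[
 2|\Omega|\le\sum\mathcal N_j^2\le\Sigma(\Sigma-\ell)\le(\Sigma-\ell/2)^2 .
\]
If $|k|\le\Sigma-\ell/4$, then $\mathcal N(k,\Omega)\le\Sigma-\ell/4$, which gives the first term. Otherwise $|k|-\sqrt{2|\Omega|}>\ell/4$, and so $k^2/2-\Omega\ge|k|\ell/8$. In this case $|k|\ge\ell$, because $\Sigma\ge2\ell$. This gives the second term.

On the plane $k_1+k_2+k_3=k$, we integrate over the two smaller wavenumbers, with area element $8\ell\,d\ell$. The integral of the right side of Eq.~(\ref{kernel}) is bounded uniformly in $k$. Hence the trilinear Duhamel operator has norm $O(a^2w^2)$. The iterates converge uniformly in the strip and satisfy the stated bound. On the real line the limit is $g$, by uniqueness.
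\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
\emph{Step 1: the far field.} We have $Y=(is)^{-1/2}e^{iX^2/2s}B(s,X/s)$, where
\begin{equation}
 B(s,y)=\sqrt{\frac{is}{2\pi}}\int e^{-is\zeta^2/2}g(s,y+\zeta)\,d\zeta .
\label{B}
\end{equation}
Deform the contour to $\zeta=\xi-i\,{\rm sgn}(\xi)\min\{|\xi|,\delta\}$. On it, the kernel has modulus $\exp(-s|\xi|\min\{|\xi|,\delta\})$. Moreover, $|\hat f(y+\zeta)/\hat f(y)-1|\le K|\zeta|e^{K|\zeta|}$. For large $M$, Lemma~\ref{lem} gives
\begin{equation}
 B(M,y)=\hat f(y)\left[1+O(M^{-1/2})+O_{M,w_*}(a^2w^2)\right],\qquad|\im y|\le\delta .
\label{BM}
\end{equation}
We fix $M$ large, depending on $\eta$, $f$ and $b$, and then take $\varepsilon$ small.

\emph{Step 2: the expanding frame.} For $t\ge t_0=Mw^2$, define
\begin{gather}
 m(t)=2e^{2t_0}+2\int_{t_0}^t\frac{e^{2s}}s\,ds,\qquad n=\frac{e^{2t}}{tm},\qquad\tau=\frac12\log\frac{m(t)}{m(t_0)},\nonumber\\
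 u=e^{ix^2/2t-i\pi/4}\sqrt n\;U(\tau,wx/t).
\label{frame}
\end{gather}
Then $\partial_t\tau=n$ and $U=\sqrt m\,awB$. Direct substitution gives Eq.~(\ref{U}) with
\[
 d=\frac{w^2}{2t^2n}.
\]
Comparing values at $t_0$ and derivatives, we find $m\ge2e^{2t}/(2t+1)$. Thus $n\le1+1/(2t)$, and
\[
 \partial_t\log d=2n-2-1/t\le0 .
\]
Furthermore, $d=1/M$ at $\tau=0$, and $\int_0^\infty d\,d\tau=\int_{t_0}^\infty w^2\,dt/(2t^2)=1/(2M)$.

By Eq.~(\ref{BM}) and Cauchy's estimate, $U_0=\sqrt{m(t_0)}\,awB(M,\cdot)$ is regular, with a constant depending only on $f$. For $b\ge0$, Proposition~\ref{prop} now applies at all times.

For $b<0$, put $T_0=\log[1/(aw)]$. For small $\varepsilon$ we have $T_0\ge\max\{1,t_0\}$. The integral of $\bar p\,d\tau$ over $t\le T_0$ is at most
\[
 Ca^2w^2m(T_0)\le C_{M,w_*}(\varepsilon+1/T_0)\le1 .
\]
For $t\ge T_0$ we have $\sqrt d\,d\tau=w\sqrt{n/2}\,dt/t\le w\,dt/t$. Hence, up to $t=T$,
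\[
 \int\mu\,d\tau\le\frac1{2M}+M^{-1/2}+w\log\frac T{T_0}.
\]
This is at most $c_0$ if $c_1=c_0/2$ and $M$ is large.

\emph{Step 3: the intensity.} Put $\Pi=a^2w^2|B(M,wx/t)|^2$. Proposition~\ref{prop} gives
\[
 |u|^2=\left[1+O(1/M)\right]\frac{(e^{2t}/t)\,\Pi}{1+[m(t)-m(t_0)]\,\Pi}.
\]
Since $\hat u_0(k)=aw\hat f(wk)$, Eq.~(\ref{BM}) shows that $\Pi/|\hat u_0(x/t)|^2$ is uniformly close to $1$. For $t\ge\max\{1,t_0\}$,
\[
 m(t)-m(t_0)=\frac{e^{2t}}t\left[1+O(1/t)\right]+O_{M,w_*}\big(\log(2+1/w)\big).
\]
The last term, multiplied by $\Pi$, is $O_{M,w_*}(\varepsilon)$. Equation~(\ref{weak}) follows for large $t_*$.
\end{proof}

\section{Beams with a jump: Self-similar fronts}
\label{sec:jump}

The last result needs no small parameter. It holds as $t\to\infty$ in every medium, including those where the saturated state is modulationally unstable.

\begin{theorem}\label{th3}
Let $b$ be any real number. Suppose that $xu_0\in L^2$, that $u_0$ is in $H^1$ on each of the half-lines $x>0$ and $x<0$, and that $j=u_0(+0)-u_0(-0)\ne0$. Put
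\[
 x_f(t)=|j|\sqrt{\frac t{2\pi}}\;e^t .
\]
Then, as $t\to\infty$,
\begin{equation}
 |u(t,x_f(t)\,\xi)|\to\frac1{\sqrt{1+\xi^2}}\quad\text{in }L^2(d\xi).
\label{lor}
\end{equation}
In particular, the power satisfies $\|u(t)\|^2\sim\pi x_f(t)$.
\end{theorem}

For example, take any beam $a\sech(x/w)$ and shift the phase of its right half by an arbitrarily small nonzero angle. The initial intensity is unchanged, and the conditions of Ref.~\cite{AT} on the tails still hold. The power nevertheless grows exponentially.

\begin{proof}
We use Eq.~(\ref{frame}) with $w=t_0=1$. Then $U\in C_\tau H^1$, $n\to1$, and $d\asymp(1+\tau)^{-2}$. Constants may depend on $u_0$ and $b$. Let $\chi_R=\chi(y/R)$, where $0\le\chi\le1$ is now a smooth function that vanishes for $|y|\le1$ and equals $1$ for $|y|\ge2$.

\emph{Step 1: the tail at $t=1$.} We show that
\begin{equation}
 \|\chi_R(U_0-Z_0)\|=o(R^{-1/2}),\qquad Z_0=\frac{j\sqrt{m(1)}}{\sqrt{2\pi}\,iy}.
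\label{tail}
\end{equation}
Let $g$ and $B$ be as in Sec.~\ref{sec:weak}, with $a=w=1$. Then $B=e^{-i\partial^2/2t}g$, and both functions are in $H^1$. Differentiation in $s$ gives the commutator bound
\begin{equation}
 \|[\chi_R,e^{is\partial^2}]F\|\le C|s|R^{-1}\|F\|_{H^1},\qquad R\ge1 .
\label{comm}
\end{equation}

The data satisfy $\|u_0(\cdot+\epsilon)-u_0\|\le C|\epsilon|^{1/2}$. Since $\|u\|_\infty^2$ is integrable in time, Gronwall's inequality propagates this bound to $t\le1$. With $\mathcal C=|u|^2u$, it follows that
\[
 \|\chi_Rg\|\le CR^{-1/2},\qquad\|\chi_R\hat{\mathcal C}\|\le C\|u(t)\|_\infty^2R^{-1/2}.
\]
For fixed $t>0$, we have $|\hat{\mathcal C}|=t^{-1}e^{3t}\big|e^{i\partial^2/2t}(|B|^2B)\big|$. Equation~(\ref{comm}) gives $\|\chi_RB\|=O(R^{-1/2})$, and $B$ vanishes at infinity. Using Eq.~(\ref{comm}) again, we get $\|\chi_R\hat{\mathcal C}\|=o(R^{-1/2})$. Dominated convergence in Duhamel's formula yields $\|\chi_R(g(1)-\hat u_0)\|=o(R^{-1/2})$.

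Put $g_0=\chi_1j/(\sqrt{2\pi}\,ik)$. Integration by parts gives $k(\hat u_0-g_0)\in L^2$, so $\|\chi_R(g(1)-g_0)\|=o(R^{-1/2})$. Apply Eq.~(\ref{comm}) to $g(1)-g_0$, and to $g_0''$ in the identity
\[
 (e^{-i\partial^2/2}-1)g_0=-\frac i2\int_0^1e^{-is\partial^2/2}g_0''\,ds .
\]
This proves Eq.~(\ref{tail}).

\emph{Step 2: the power cannot concentrate.} Put
\begin{gather*}
 I=|U|^2,\qquad P=\int I,\qquad E=d\int|U_y|^2,\qquad\mathcal D=d\int I|U_y|^2,\\
 \mathcal G(\tau)^3=d(\tau)\Big[E(\tau)+\int_{\max\{\tau-1,0\}}^\tau\mathcal D\Big].
\end{gather*}
For $F=P$ or $\mathcal G$, define the envelope
\[
 F_*(\tau)=\sup_{s\le\tau}e^{3(\tau-s)/4}\,[1+F(s)].
\]
Then $F_*(\tau)\ge e^{3\tau/4}$, and $F_*(s)\le e^{-3(\tau-s)/4}F_*(\tau)$ for $s\le\tau$. Our aim is to prove
\begin{equation}
 P_*=O(e^\tau),\qquad\mathcal G_*=o(e^\tau).
\label{aim}
\end{equation}

Let $\tilde\chi=\chi_\ell(y-y_0)$ and $P_\ell=\int(1-\tilde\chi^2)I$. The local power balance and the Cauchy--Schwarz inequality give
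\[
 P_\ell'\le2P_\ell-\frac{P_\ell^2}{2\ell}+\mathcal F,\qquad
 \mathcal F=\frac{Cd}\ell\int_{\ell\le|y-y_0|\le2\ell}\tilde\chi|U||U_y| .
\]
The function $\tilde P=P_\ell-\int_{\tau-\delta}^s\mathcal F$ obeys $\tilde P'\le-\tilde P^2/(4\ell)$ whenever $\tilde P\ge8\ell$. Therefore
\begin{equation}
 P_\ell(\tau)\le\frac{8\ell}\delta+\int_{\tau-\delta}^\tau\mathcal F,\qquad0<\delta\le1\le\tau .
\label{ric}
\end{equation}

Take $\tau$ large and $N=(1+\tau)^{-1/3}\mathcal G_*(\tau)$. There are at least $c(1+\tau)$ dyadic values $\ell\in[1,N]$, and their annuli do not overlap. On one of these annuli,
\[
 \int_{\tau-1}^\tau d^2\int I|U_y|^2\le\frac{C\mathcal G^3}{1+\tau}\le CN^3 .
\]
For this $\ell$ and $\delta=\ell/N$, we get $\int_{\tau-\delta}^\tau\mathcal F\le C(\delta N^3/\ell)^{1/2}=CN$. Equation~(\ref{ric}) now gives
\begin{equation}
 L(\tau):=1+\sup_{y_0}\int_{y_0}^{y_0+1}I\le C(1+\tau)^{-1/3}\mathcal G_*(\tau).
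\label{L}
\end{equation}
On bounded time intervals this holds after enlarging $C$.

\emph{Step 3: energy.} For $H=E+\frac b2\int I^2$, Eq.~(\ref{U}) and $d'\le0$ give
\[
 H'\le2H-2\mathcal D-d\int I_y^2+b\int I^2-2b\int I^3 .
\]
As usual, this is justified for $H^1$ solutions by smooth approximation. Sobolev's inequality on intervals of length $\ell\le1$ yields
\[
 \int I^3\le2L\Big(\ell\int I_y^2+\frac1\ell\int I^2\Big),\qquad
 \int I^2\le2L\Big(\ell\int|U_y|^2+\frac P\ell\Big).
\]
With $\ell=d/[4(1+|b|)L]$, we obtain
\[
 H'+2\mathcal D\le2H+\frac{CL^2}d\int I^2,\qquad E\le2H+\frac{CL^2P}d .
\]
Integrating, and using $d(\tau)\le d(s)$ for $s\le\tau$, we get
\[
 \mathcal G^3\le Ce^{2\tau}+CL^2P+C\int_0^\tau e^{2(\tau-s)}L(s)^2\int I^2\,dy\,ds .
\]
Since $P'=2P-2\int I^2$, the integral of $\int I^2$ over a unit time interval is at most $CP_*$ at its right end. By Eq.~(\ref{L}) and the inequality $9/4>2$,
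\[
 \mathcal G^3\le Ce^{2\tau}+C(1+\tau)^{-2/3}\mathcal G_*^2P_* .
\]
Passing to the envelope gives $\mathcal G_*^3\le C_\eta^3e^{9\tau/4}+\eta\,\mathcal G_*^2P_*$ for every $\eta>0$. Hence
\begin{equation}
 \mathcal G_*\le C_\eta e^{3\tau/4}+\eta P_* .
\label{G}
\end{equation}

\emph{Step 4: power.} We have $d\|U_y\|\le\mathcal G^{3/2}$, so
\[
 \partial_\tau\|\chi_RU\|\le\|\chi_RU\|+C\mathcal G^{3/2}/R .
\]
By Eq.~(\ref{tail}) and the inequality $9/8>1$,
\[
 \|\chi_RU(s)\|^2\le\frac{Ce^{2\tau}}R+\frac{C\mathcal G_*(\tau)^3}{R^2},\qquad s\le\tau,\quad R\ge1 .
\]
Use Eq.~(\ref{ric}) with $y_0=0$, $\ell=R$, $\delta=1$, and $\mathcal F\le C(\|\chi_RU\|^2+\mathcal G^3/R^2)$. For $\tau\ge1$ this gives
\[
 P\le C\left(R+e^{2\tau}/R+\mathcal G_*^3/R^2\right).
\]
Choose $R=e^\tau+\eta P_*$. By Eq.~(\ref{G}), $P\le C_\eta e^\tau+C\eta P_*$. For a fixed small $\eta$, passing to the envelope gives $P_*=O(e^\tau)$. Equation~(\ref{G}) with arbitrary $\eta$ then completes the proof of Eq.~(\ref{aim}).

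\emph{Step 5: the profile.} Fix $\eta>0$ and a large final time $T$, and put $R=\eta e^T$. Apply Eq.~(\ref{ric}) with $\ell=2R$ and $\delta=1$. By Eq.~(\ref{aim}), $\mathcal F\le CP^{1/2}\mathcal G^{3/2}/R=o(e^T)$. Thus
\begin{equation}
 \int_{|y|\le2R}I(T)\le[C\eta+o(1)]\,e^T .
\label{core}
\end{equation}

Let $Z$ be given by Eq.~(\ref{Z}) with the data $Z_0$, and let $V=U-Z$. For $|y|\ge R$ and $k\le2$, we have $|\partial_y^kZ|\le Ce^\tau|y|^{-k-1}$. For any $b$,
\[
 \re\left[(1+ib)(|U|^2U-|Z|^2Z)\bar V\right]\ge|V|^4-C|Z||V|^3-C|Z|^2|V|^2\ge-C'|Z|^2|V|^2 .
\]
It follows that
\[
 \partial_\tau\|\chi_RV\|\le\left(1+\frac{Ce^{2\tau}}{R^2}\right)\|\chi_RV\|+\frac{C\mathcal G^{3/2}}R+\frac{Cd\,e^\tau}{R^{5/2}} .
\]
The integral of $e^{2\tau}/R^2$ over $[0,T]$ is at most $\eta^{-2}$. By Eqs.~(\ref{tail}) and (\ref{aim}),
\begin{equation}
 \|\chi_RV(T)\|\le C_\eta\left[e^T\,o(R^{-1/2})+\frac{\mathcal G_*(T)^{3/2}}R+\frac{e^T}{R^{5/2}}\right]=o(e^{T/2}).
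\label{out}
\end{equation}

At $y=|j|\sqrt{m/2\pi}\;\xi$, we have $|Z|=(\xi^2+1-e^{-2T})^{-1/2}$. Combine Eqs.~(\ref{core}) and (\ref{out}), let $T\to\infty$, and then let $\eta\to0$. This shows that $|U|\to(1+\xi^2)^{-1/2}$ in $L^2(d\xi)$. Finally, $x=ty$, $m\sim e^{2t}/t$ and $n\to1$, which gives Eq.~(\ref{lor}).
\end{proof}

\section{Conclusion}
\label{sec:c}

The velocity of Allayarov and Tsoy has been proved for wide beams on a finite distance. It is not an asymptotic law for exponentially decaying beams in general, because the spatial tail does not determine the front at large distances. For weak or narrow beams the front is fixed by the spectrum, through Eq.~(\ref{weak}). For a beam with a jump, its leading asymptotics depend only on the size of the jump and not on the Kerr coefficient.

Two questions remain open. We have not determined the behavior as $z\to\infty$ of a smooth wide beam with amplitude of order one. The laws $wt$ and $2t^2/(\pi w)$ cross at $t=\pi w^2/2$, which suggests, but does not prove, that the range $t\le cw^2$ in Theorem~\ref{th1} has the correct order. We also do not know whether Eq.~(\ref{sq}) persists in a focusing medium beyond the time $T$ of Theorem~\ref{th2}, when modulational instability may develop behind the front.

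\end{document}
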